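\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Second-Order Frequency Extraction from Non-Commuting Invariant Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The frequencies of an integrable symplectic map follow from times of flight along the flows of its invariants. If the invariants are conserved and commute only up to a defect $\eps$, this prescription has an error of first order. We show that a torus average of suitably matched times of flight has error $O(\eps^2)$ on Diophantine tori, in any number of degrees of freedom and without tracking. Evaluated along an arbitrary orbit, resonant or chaotic, the same formula gives the long-time phase advance per turn to $O(\eps)$, and under a twist condition to $O(\eps^{3/2})$ in the phase-space mean. Twist also forces small Poisson brackets to be of the order of the conservation defect. Near an elliptic point, invariants of degree $j+2$ give the detuning through order $j$ in the actions, for which the Danilov equation needs degree $2j+2$. Two explicit maps show that the exponents of $\eps$ are sharp.
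\end{abstract}

\maketitle

An integrable symplectic map acts on each of its invariant tori as a rigid rotation. The frequencies of this rotation can be computed from the invariants, by the Danilov equation in one degree of freedom (1DOF) \cite{NZ} and by path integrals \cite{Mitchell} or invariant flows \cite{Xu} in higher dimensions.

The one-turn map of a real storage ring is not integrable. Only approximate invariants are available, built order by order \cite{LXH,Zolkin} or fitted to data \cite{Liu}. They change slightly from turn to turn, and their flows need not commute. Xu, Li, Hao, and Nagaitsev \cite{Xu} left the analysis of this regime open.

This Letter gives a frequency formula for approximate invariants, Eq.~(\ref{eq:main}), and proves that its error is quadratic in their defect, Eqs.~(\ref{eq:torus}) and (\ref{eq:point}). It then treats orbits that lie on no torus, Eqs.~(\ref{eq:orbit}) and (\ref{eq:mean}), the size of the Poisson brackets, Eq.~(\ref{eq:gap}), and amplitude detuning, Eq.~(\ref{eq:detuning}).

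For exact invariants $\K=(\K_1,\ldots,\K_n)$, write $\Phi^t=\Phi_{\K_1}^{t_1}\cdots\Phi_{\K_n}^{t_n}$ for the composition of their Hamiltonian flows. The result of Ref.~\cite{Xu} is
\begin{equation}
 \nu^{\circ}=\mathbf{m}\,\mathbf{T}^{-1}\tau .
 \label{eq:single}
\end{equation}
Here $\Phi^\tau$ carries one point to its one-turn image, the columns of $\mathbf{T}$ are the times of $n$ independent closed loops, and the integer matrix $\mathbf{m}$ holds their winding numbers. The times are found by minimizing a Euclidean mismatch.

With approximate invariants, Eq.~(\ref{eq:single}) acquires two first-order errors. The time $\tau$ depends on the starting point. In addition, the image leaves the level set, and projecting it back changes its phase. Both errors disappear if the phase of the image is read on its own level set and the result is averaged over the torus.

To make this precise, let $z=(q,p)\in\mathbb{R}^{2n}$ and $\lambda=p\cdot\dd q$. Let $\M$ be a smooth map for which $\M^*\lambda-\lambda$ is exact, as it is for every symplectic map of a simply connected domain. We assume that the level sets of $\K$ are tori carrying rough phases $\varphi\in\mathbb{T}^n=\mathbb{R}^n/\mathbb{Z}^n$, for instance the Courant--Snyder phases divided by $2\pi$. That is, $(\varphi,c=\K)$ maps a region diffeomorphically onto the product of $\mathbb{T}^n$ and a ball, and $\M$ sends the part above a smaller concentric ball $V$ into this region. The rough phases may be far from true angles. The two defects are
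\begin{equation}
 D=\K\circ\M-\K,\qquad B_{ij}=[\K_i,\K_j].
\end{equation}
Their $C^R$ norms above $V$ are $\eps_D$ and $\eps_B$, and $\eps>0$ is any number with $\eps\ge\eps_D+\eps_B$.

All statements refer to sufficiently small $\eps$ and to the region $U$ above a fixed concentric ball $V'$ smaller than $V$. A function is $O(\eps)$ if its $C^r$ norm is at most $C\eps$, where $r$ is arbitrary and $R$ is large enough for that $r$. Constants and the threshold on $\eps$ depend only on $n$, $r$, the balls, and bounds on finitely many derivatives of $\M$, $\K$, the chart, its inverse, and the auxiliary objects introduced below.

The first step is an approximate form of the Liouville--Arnold theorem. The $c$ components of the vector fields $X_i=[\,\cdot\,,\K_i]$ are entries of $B$. Deleting them leaves a uniformly independent frame tangent to the level sets. On this frame $\dd\lambda$ is $O(\eps_B)$, because $|\dd\lambda(X_i,X_j)|=|B_{ij}|$. Writing $\lambda=u\cdot\dd\varphi+v\cdot\dd c$, we therefore have $\partial_{\varphi_j}u_l-\partial_{\varphi_l}u_j=O(\eps_B)$. For $k\ne0$, the part of the Fourier coefficient $u_k$ orthogonal to $k$ has components $\sum_jk_j(k_ju_{k,l}-k_lu_{k,j})/|k|^2$, so it is controlled by this curl. Hence
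\begin{equation}
 u=J(c)+\partial_\varphi S_0+u^\perp,\qquad u^\perp=O(\eps_B),
\end{equation}
where $J$ is the mean of $u$ over $\varphi$. Put $\alpha=u^\perp\cdot\dd\varphi$, $\tilde v=v-\partial_cS_0$, and $A_{ij}=\partial J_j/\partial c_i$. Then $\lambda=J\cdot\dd\varphi+\tilde v\cdot\dd c+\alpha+\dd S_0$.

The form $\dd\lambda-\dd\alpha$ is uniformly nondegenerate. It has no $\dd\varphi\wedge\dd\varphi$ block, and its $\dd c\wedge\dd\varphi$ block is $A-\partial_\varphi\tilde v$. The determinant of this block thus has one sign and is bounded away from zero. By Stokes' theorem its mean over $\varphi$ is $\det A$, so $A$ is uniformly invertible. On each level set, $\theta=\varphi-A^{-1}\tilde v$ is then a local diffeomorphism homotopic to the identity, and hence a diffeomorphism. Since $J\cdot\dd\theta=J\cdot\dd\varphi+\tilde v\cdot\dd c-\dd(J\cdot A^{-1}\tilde v)$, we obtain
\begin{equation}
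 \lambda=J(c)\cdot\dd\theta+\alpha+\dd S,\qquad\alpha=O(\eps_B).
 \label{eq:lambda}
\end{equation}
In the coordinates $(\theta,c)$ it follows that
\begin{equation}
 X_i=\sum_j(A^{-1})_{ji}\,\partial_{\theta_j}+O(\eps_B).
 \label{eq:X}
\end{equation}

Write $\M(\theta,c)=(\theta',c+D)$. Being symplectic, $\M$ carries the Hamiltonian field of $\K_i+D_i$ to $X_i$. By Eq.~(\ref{eq:X}), the $\theta$ components of this identity give $\partial\theta'/\partial\theta=\mathbf{1}+O(\eps)$. The mean of this Jacobian over $\theta$ is an integer matrix and must equal $\mathbf{1}$. Consequently
\begin{equation}
 \theta'=\theta+\nu_0(c)+f_0(\theta,c),\qquad f_0=O(\eps),
 \label{eq:theta}
\end{equation}
where $f_0$ has zero mean over $\theta$.

Exactness constrains the mean of $D$. Evaluate $\M^*\lambda-\lambda$ on $\partial_{\theta_j}$ and integrate over $\theta$, which must give zero. The first term of Eq.~(\ref{eq:lambda}) contributes the mean of
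$J(c+D)\cdot(e_j+\partial_{\theta_j}f_0)-J_j(c)$,
where $e_j$ is a unit vector. This is the mean of $\sum_iA_{ij}D_i$ up to $O(\eps^2)$. The contributions of $\M^*\alpha$ and $\alpha$ cancel up to $O(\eps^2)$, because $\M$ is within $O(\eps)$ of a translation. The term $\dd S$ contributes nothing. Therefore
\begin{equation}
 \int_{\mathbb{T}^n}D(\theta,c)\,\dd\theta=O(\eps^2).
 \label{eq:flux}
\end{equation}

The angles $\theta$ are needed only in the proofs. Call a phase $\vartheta$ with values in $\mathbb{T}^n$ \emph{adapted} if it is homotopic to $\varphi$, has bounded derivatives, and each $[\vartheta_j,\K_i]$ is a function of $\K$ up to $O(\eps)$. By Eq.~(\ref{eq:X}), $\partial\vartheta/\partial\theta$ is then within $O(\eps)$ of its mean $\mathbf{1}$, so that
\begin{equation}
 \vartheta=\theta+g(c)+g_1(\theta,c),\qquad g_1=O(\eps).
 \label{eq:gauge}
\end{equation}
Thus $(\vartheta,c)$ are coordinates. With $\avg{\,\cdot\,}_c$ the mean over $\vartheta$ at fixed $c$, define the frequencies and actions of a level set by
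\begin{equation}
 \hat\nu(c)=\avg{\vartheta\circ\M-\vartheta}_c,\qquad
 \hat I_j(c)=\Big\langle p\cdot\frac{\partial q}{\partial\vartheta_j}\Big\rangle_c .
 \label{eq:main}
\end{equation}
The phase difference is lifted continuously to $\mathbb{R}^n$, so frequencies are defined modulo integers. Actions are normalized as $\oint p\cdot\dd q$. The map now reads
\begin{equation}
 \vartheta'=\vartheta+\hat\nu(c)+f(\vartheta,c),\qquad c'=c+D(\vartheta,c),
 \label{eq:map}
\end{equation}
with $f=O(\eps)$ and $\avg{f}_c=0$.

Although an adapted phase has an arbitrary first-order part, $\hat\nu$ and $\hat I$ are independent of it up to $O(\eps^2)$. Indeed,
\begin{equation}
 \vartheta\circ\M-\vartheta=\nu_0+f_0+g(c+D)-g(c)+g_1\circ\M-g_1 .
\end{equation}
The right side is constant on a level set up to $O(\eps)$, and $\dd\vartheta=[1+O(\eps)]\,\dd\theta$. It may therefore be averaged over $\theta$ at a cost $O(\eps^2)$. The $g$ terms have mean $O(\eps^2)$ by Eq.~(\ref{eq:flux}), and the $g_1$ terms by Eq.~(\ref{eq:theta}). Treating Eq.~(\ref{eq:lambda}) in the same way gives, for every adapted phase,
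\begin{equation}
 \begin{aligned}
 \hat\nu&=\nu_0+O(\eps^2),\\
 \hat I_j&=J_j+\int\alpha(\partial_{\theta_j})\,\dd\theta+O(\eps^2).
 \end{aligned}
 \label{eq:indep}
\end{equation}

This freedom allows an adapted phase to be built from flows that neither commute nor close. Choose a point $z_*(c)$ on each level set, smoothly in $c$. Find nearly closed loops by minimizing $\|\Phi^t(z_*)-z_*\|^2$ over $t$ in a bounded set. By Eq.~(\ref{eq:X}) and Gronwall's inequality,
\begin{equation}
 \Phi^t(\theta,c)=(\theta+A^{-1}t,\;c)+O(\eps).
 \label{eq:flow}
\end{equation}
Without the error term, the squared mismatch vanishes exactly on the lattice $A\mathbb{Z}^n$ and has a positive definite Hessian there. The implicit function theorem shows that the minima with small mismatch are $t=Al+O(\eps)$, $l\in\mathbb{Z}^n$, and depend smoothly on $c$.

Along such a loop $\theta$ advances by $l+O(\eps)$, and so does $\varphi$. The columns of $\mathbf{m}$ are thus obtained by rounding the accumulated rough phases, and no calibration against a frequency estimate is needed. Any $n$ loops with $\det\mathbf{m}\ne0$ give $\mathbf{T}\mathbf{m}^{-1}=A+O(\eps)$. The same argument applied to $\tau$ gives $\nu^\circ=\hat\nu+O(\eps)$.

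Now take a smooth, compactly supported window $\chi$ on $\mathbb{R}^n$ with $\sum_l\chi(s+l)=1$, and set
\begin{equation}
 Z(s,c)=\Pi_c\sum_{l\in\mathbb{Z}^n}\chi(s+l)\,
 \Phi^{\mathbf{T}(c)\mathbf{m}^{-1}(s+l)}\big(z_*(c)\big),
 \label{eq:Z}
\end{equation}
where $\Pi_c$ is the nearest-point projection onto $\K=c$. This function is exactly periodic in $s$. By Eq.~(\ref{eq:flow}), every point in the sum is within $O(\eps)$ of the point with coordinates $(\theta(z_*(c))+s,c)$, and hence so is $Z$. It follows that $Z$ is invertible and that $\vartheta(Z(s,c))=s$ defines a phase of the form (\ref{eq:gauge}), which is adapted by Eq.~(\ref{eq:X}). With $\tau=\mathbf{T}\mathbf{m}^{-1}(\vartheta\circ\M-\vartheta)$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
 \hat\nu=\mathbf{m}\,\mathbf{T}^{-1}\avg{\tau}_c .
\end{equation}
It reduces to Eq.~(\ref{eq:single}) when $D=B=0$. By Eq.~(\ref{eq:indep}), the base points, the loops, the window, and the ordering of the flows affect it only at second order.

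In practice $Z$ need not be inverted. At each quadrature node $s$, apply the map once and solve the linear system
\begin{equation}
 \partial_sZ\,\Delta s+\partial_cZ\,\Delta c=\M(Z(s,c))-Z(s+\nu^\circ,c),
\end{equation}
with the derivatives taken at $(s+\nu^\circ,c)$. The right side is $O(\eps)$, so Taylor's formula gives $\hat\nu=\nu^\circ+\int\Delta s\,\dd s+O(\eps^2)$.

It remains to compare $\hat\nu$ with the true motion. Consider first an invariant torus of the kind supplied by KAM theory. This is a map $\Lambda:\mathbb{T}^n\to U$ with bounded derivatives, with $\varphi\circ\Lambda$ homotopic to the identity, and with
\begin{equation}
 \M(\Lambda(x))=\Lambda(x+\nu),\qquad
 |e^{2\pi ik\cdot\nu}-1|\ge\gamma|k|^{-\sigma}
\end{equation}
for all integer $k\ne0$. Here $\sigma$ is fixed and $\sqrt\eps\le\gamma\le1$. Let $\bar c$ be the mean of $\K\circ\Lambda$, and let $I_j=\int\lambda(\partial_j\Lambda)\,\dd x$ be the actions of the torus. Then, with constants independent of $\gamma$,
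\begin{equation}
 |\nu-\hat\nu(\bar c)|\le C\frac{\eps^2}{\gamma^2},\qquad
 |I-\hat I(\bar c)|\le C\frac{\eps^2}{\gamma^3}.
 \label{eq:torus}
\end{equation}
The surface $c\mapsto(\hat I,\hat\nu)$, whose construction involves no small divisors, thus gives frequency against action with a second-order error.

To prove this, write $\vartheta\circ\Lambda=x+\xi(x)$ and $\K\circ\Lambda=\bar c+\eta(x)$, and shift $x$ so that $\xi$, like $\eta$, has zero mean. Equation~(\ref{eq:map}) gives
\begin{align}
 \eta(x+\nu)-\eta(x)&=D\circ\Lambda,\label{eq:eta}\\
 \xi(x+\nu)-\xi(x)&=\hat\nu(\bar c+\eta)-\nu+f\circ\Lambda .\label{eq:xi}
\end{align}
Solving either equation by Fourier series costs a factor $1/\gamma$ and finitely many derivatives. Hence $\eta=O(\eps/\gamma)$ and $\xi=O(\eps/\gamma^2)$. The mean of Eq.~(\ref{eq:xi}) is
\begin{equation}
 \nu=\int\big[\hat\nu(\bar c+\eta)+f(x+\xi,\bar c+\eta)\big]\,\dd x .
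\end{equation}
Because $\eta$ and $f(\,\cdot\,,\bar c)$ have zero mean, this differs from $\hat\nu(\bar c)$ by at most $C\sup(|\eta|^2+\eps|\xi|+\eps|\eta|)$, which is the first bound.

For the second, Eqs.~(\ref{eq:lambda}) and (\ref{eq:gauge}) give $\lambda=J\cdot\dd\vartheta-J\cdot\dd g+\tilde\alpha+\dd S$ with $\tilde\alpha=O(\eps)$, so $\hat I_j=J_j+\avg{\tilde\alpha(\partial_{\vartheta_j})}_c$. Expand $\lambda(\partial_j\Lambda)$ about $\xi=\eta=0$. In the first two terms the coefficients depend only on $c$, so the parts linear in $\xi$ and $\eta$ have zero mean. The remainders are bounded by $|\eta|^2$, $|\eta||\partial\eta|$, and $|\eta||\partial\xi|$. The term $\tilde\alpha$ changes by $O(\eps^2/\gamma^2)$, and $\dd S$ integrates to zero. The total is $O(\eps^2/\gamma^3)$.

For a prescribed initial condition $z_0$ on the torus, $c_0=\K(z_0)$ differs from $\bar c$ at first order. This can also be corrected without tracking. Define
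\begin{equation}
 d_k(c)=e^{2\pi ik\cdot\hat\nu(c)}-1,\qquad H(d)=\frac{d^*}{|d|^2+\eps},
\end{equation}
and, for a function $F(\vartheta,c)$ with Fourier coefficients $F_k(c)$,
\begin{equation}
 GF=\sum_{k\ne0}H\big(d_k(c)\big)F_k(c)\,e^{2\pi ik\cdot\vartheta}.
\end{equation}
Then
\begin{equation}
 \big|\nu-\hat\nu\big(c_0-(GD)(z_0)\big)\big|\le C\frac{\eps^2}{\gamma^3}.
 \label{eq:point}
\end{equation}
The shift $GD$ uses the same one-turn images as $\hat\nu(c_0)$.

Since $\bar c=c_0-\eta(x_0)$, where $z_0=\Lambda(x_0)$, it suffices to show that $\eta(x_0)-(GD)(z_0)=O(\eps^2/\gamma^3)$. Put $\delta_k=e^{2\pi ik\cdot\nu}-1$. We have $D\circ\Lambda=D(x,c_0)+O(\eps^2/\gamma^2)$ and $x_0=\vartheta(z_0)+O(\eps/\gamma^2)$, so Eq.~(\ref{eq:eta}) yields
\begin{equation}
 \eta(x_0)=\sum_{k\ne0}\frac{D_k(c_0)}{\delta_k}\,e^{2\pi ik\cdot\vartheta(z_0)}+O(\eps^2/\gamma^3).
\end{equation}
The function $H$ and its real differential $H'$ satisfy
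\begin{equation}
 |H|\le\frac{1}{2\sqrt\eps},\quad
 \|H'\|\le\frac{1}{|d|^2+\eps},\quad
 \Big|H-\frac1d\Big|\le\frac{\eps}{|d|^3}.
 \label{eq:H}
\end{equation}
Also $|d_k(c_0)-\delta_k|\le C|k|\eps/\gamma$. If this difference is at most $|\delta_k|/2$, estimate $H(d_k)-H(\delta_k)$ by the second inequality. Otherwise $\gamma^2\le C|k|^{1+\sigma}\eps$, and we use the first, with $\eps^{-1/2}=(\eps/\gamma^3)(\gamma^2/\eps)^{3/2}$. Adding the third gives, in both cases,
\begin{equation}
 |H(d_k(c_0))-1/\delta_k|\le C|k|^{3\sigma+2}\eps/\gamma^3 .
\end{equation}
The $D_k$ are bounded by $C\eps$ times a high negative power of $|k|$, so summation proves Eq.~(\ref{eq:point}).

Next, let $z_0,\ldots,z_N$ be any orbit segment in $U$, with $c_t=\K(z_t)$. No torus and no nonresonance condition is assumed. Let $\nu_N$ be the accumulated advance of $\vartheta$ divided by $N$. Using $\varphi$ instead would change it by $O(1/N)$. Define
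\begin{equation}
 \begin{gathered}
 \Delta_N=\nu_N-\frac1N\sum_{t=0}^{N-1}\hat\nu(c_t),\\
 W(c)=\sum_{k\ne0}\frac{|k|^{-\kappa}}{|d_k(c)|^2+\eps},
 \end{gathered}
\end{equation}
with any fixed $\kappa>n$. Then, for every $N$,
\begin{equation}
 |\Delta_N|\le\frac{C\eps^2}{N}\sum_{t=0}^{N-1}W(c_t)+\frac{C\sqrt\eps}{N}.
 \label{eq:orbit}
\end{equation}
Each resonance contributes a Lorentzian peak. The long-time error is $O(\eps^2)$ where $W$ is of order one, and never exceeds $O(\eps)$. Resonances with $|k|>\eps^{-1/(\kappa-n)}$ add only $O(1)$ to $W$.

For the proof, note that $N\Delta_N=\sum_{t<N}f(z_t)$ and that $|f_k|+|\partial_cf_k|\le C\eps|k|^{-\kappa-3}$. The identity $H(d)\,d=1-\eps/(|d|^2+\eps)$ gives
\begin{equation}
 |(Gf)(\vartheta+\hat\nu(c),c)-(Gf)(\vartheta,c)-f|\le C\eps^2W(c).
\end{equation}
The true image lies within $C\eps$ of $(\vartheta+\hat\nu(c),c)$. On the segment between these points $|d_k(\tilde c)-d_k(c)|\le C|k|\eps$, and therefore
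\begin{equation}
 |d_k(c)|^2+\eps\le C|k|^2\big(|d_k(\tilde c)|^2+\eps\big).
\end{equation}
Differentiating a term of $Gf$ brings at most one factor $C|k|$. By Eq.~(\ref{eq:H}) and $|H(d_k)|\le2/(|d_k|^2+\eps)$, the gradient of $Gf$ on the segment is at most $C\eps W(c)$. Hence
\begin{equation}
 |(Gf)\circ\M-Gf-f|\le C\eps^2W(c).
\end{equation}
The sum along the orbit telescopes, and $|Gf|\le C\sqrt\eps$. This proves Eq.~(\ref{eq:orbit}).

Assume now the twist condition that $\partial\hat\nu/\partial c$ has a bounded inverse on $V'$, and let the constants depend on that bound. Then $\hat\nu$ can serve as the integration variable on finitely many small balls covering $V'$. For $k\ne0$ and $\nu$ uniform in a unit cube, $k\cdot\nu$ is uniform modulo one, so
\begin{equation}
 \int_{V'}\frac{\dd c}{|d_k|^2+\eps}\le C\int_0^1\frac{\dd y}{4\sin^2\pi y+\eps}\le\frac{C}{\sqrt\eps}.
\end{equation}
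Let $U_N$ be the set of initial conditions that stay in $U$ for $N$ turns. Because $\M$ preserves volume, each $W(c_t)$ has integral at most $C/\sqrt\eps$ over $U_N$. Thus
\begin{equation}
 \int_{U_N}|\Delta_N|\,\dd z_0\le C\Big(\eps^{3/2}+\frac{\sqrt\eps}{N}\Big).
 \label{eq:mean}
\end{equation}
This holds for all $N$, however far the orbits diffuse within $U$.

The twist condition also shows that non-commutativity is not an independent source of error. Above any fixed concentric ball smaller than $V'$,
\begin{equation}
 \|B\|_{C^r}\le C\eps_D .
 \label{eq:gap}
\end{equation}
Once the brackets are below a fixed threshold, $\eps$ can therefore be replaced by a multiple of $\eps_D$ in all the preceding results, after increasing $R$ and shrinking the ball.

To see this, let $Y(\rho)$ be the $C^r$ norm of $B$ above the concentric ball of radius $\rho$, and let $b$ be its $C^{r'}$ norm there, with $r'$ fixed and large. Let $h\ge2\eps_D$. The form $\alpha$ was constructed level by level, so $\alpha=O(b)$ up to radius $\rho$ and $f_0=O(\eps_D+b)$ up to radius $\rho-h/2$. Symplecticity gives
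\begin{equation}
 B_{ij}\circ\M-B_{ij}=[D_i,\K_j]+[\K_i,D_j]+[D_i,D_j],
\end{equation}
which is $O(\eps_D)$. Hence $B(\theta+\nu_0,c)-B(\theta,c)=O(\eps_D+b^2)$ up to radius $\rho-h/2$. With $y=k\cdot\nu_0(c)$, the Fourier coefficients in $\theta$ obey
\begin{equation}
 (e^{2\pi iy}-1)B_k=E_k,\quad
 \|E_k\|_{C^{r+1}}\le C\,\frac{\eps_D+b^2}{|k|^{r+n+1}}.
\end{equation}

For $k\ne0$, twist and Eq.~(\ref{eq:indep}) imply $|\partial_cy|\ge|k|/C$. Take a point within radius $\rho-h$ and a large constant $C_1$. If $y$ is at least $h/C_1$ from every integer, differentiate the quotient directly. Otherwise use $y/|k|$ as a local coordinate. Its coordinate line reaches a surface $y=l\in\mathbb{Z}$ within distance $h/2$, and $E_k$ vanishes on that surface. Then $E_k/(y-l)$ is the mean of $\partial_yE_k$ along the line, while $(y-l)/(e^{2\pi iy}-1)$ is smooth. In both cases the derivatives of $B_k$ up to order $r$ are at most $C|k|^rh^{-r-1}\|E_k\|_{C^{r+1}}$.

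For $k=0$, invert the matrix of $\dd\lambda=\dd J\wedge\dd\theta+\dd\alpha$ to first order. Up to sign and a remainder $O(b^2)$, this gives $B=A^{-\mathrm{T}}\Omega A^{-1}$, where $\Omega$ is the $\theta\theta$ block of $\dd\alpha$. Since $\Omega$ consists of $\theta$ derivatives, the mean of $B$ is $O(b^2)$. Finally, interpolation between $C^r$ and $C^{4r'-3r}$, where $B$ is bounded, gives $b\le CY(\rho)^{3/4}$. Summing over $k$,
\begin{equation}
 Y(\rho-h)\le C_2\,h^{-r-1}\big[\eps_D+Y(\rho)^{3/2}\big].
 \label{eq:boot}
\end{equation}
Put $Y_j=4^{-j}\eps$ and $h_j^{r+1}=8C_2\sqrt{Y_j}$, with $C_2\ge1$. As long as $Y_j^{3/2}\ge\eps_D$, we have $h_j\ge2\eps_D$, and Eq.~(\ref{eq:boot}) turns $Y(\rho)\le Y_j$ into $Y(\rho-h_j)\le Y_{j+1}$. For small $\eps$, the sum of the $h_j$ is less than half the available margin. At the middle radius we thus have $Y^{3/2}\le\eps_D$, and one more step with fixed $h$ proves Eq.~(\ref{eq:gap}).

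For amplitude detuning, the quadratic error doubles the order that a given set of invariants delivers. Let the origin be an elliptic fixed point whose linear tunes have no resonance of order $2L$ or less, with $L\ge2$. Let the $\K_i$ begin with the linear actions and satisfy $\K\circ\M-\K=O(|z|^{L+1})$, as order-by-order invariants of degree $L$ do. On level sets where all $\K_i$ are comparable to $a^2$, as $a\to0$,
\begin{equation}
 \hat\nu=\nu_{\mathrm B}(\hat I)+O(a^{2L-2}),
 \label{eq:detuning}
\end{equation}
where $\nu_{\mathrm B}$ is the Birkhoff frequency polynomial. All detuning coefficients through degree $L-2$ in the actions are therefore exact. No twist or Diophantine condition is required.

Indeed, Birkhoff's theorem \cite{AKN} provides symplectic coordinates in which $\M$ equals $(\phi,I)\mapsto(\phi+\nu_{\mathrm B}(I),I)$ up to a Cartesian error $O(|z|^{2L})$. In these coordinates $\K$ is a function of $I$ up to $O(|z|^{L+1})$. Otherwise its lowest angle-dependent term would be invariant under the linear rotation, contrary to nonresonance. Rescale $z$ by $a$, and $\K$ and $I$ by $a^2$. The hypotheses then hold uniformly with $\eps=Ca^{L-1}$, the phase $\phi$ is adapted, and $I$ is constant on a level set up to $O(\eps)$. For this phase $\hat I=\avg{I}_c$ and
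\begin{equation}
 \hat\nu=\avg{\nu_{\mathrm B}(I)}_c+O(a^{2L-1})=\nu_{\mathrm B}(\hat I)+O(\eps^2).
\end{equation}
Equation~(\ref{eq:indep}) transfers the result to the phase (\ref{eq:Z}), whose computation does not use the normal form.

As a demonstration, consider a linear lattice with a mismatched Courant--Snyder invariant. With $\zeta=q/\sqrt\beta-i\sqrt\beta\,p$ and $0<\mu<\pi$, take
\begin{equation}
 \zeta'=e^{i\mu}(\zeta\cosh\eps+\zeta^*\sinh\eps),\qquad\K=|\zeta|^2/2 .
\end{equation}
The defect is proportional to $\eps$. The trace is $2\cos\mu\cosh\eps$, so every orbit has
\begin{equation}
 2\pi\nu=\mu-\tfrac12\eps^2\cot\mu+O(\eps^4).
 \label{eq:linear}
\end{equation}
The flow phase is $\psi/2\pi$ with $\psi=\arg\zeta$. In one turn $\psi$ advances by $\mu+\arg(1+e^{-2i\psi}\tanh\eps)$, and the mean is $2\pi\hat\nu=\mu$. The exponent two is thus attained. Since $\cot\mu$ is unbounded, no formula whose second $\eps$ derivative is bounded uniformly in $\mu$ can have error $o(\eps^2)$ for all $\mu$.

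Equation~(\ref{eq:single}) instead projects the image along the Euclidean normal in the $(q,p)$ plane. The relative change of $|\zeta|$ is $\eps\cos2\psi+O(\eps^2)$, and projecting it onto the tangent gives
\begin{equation}
 2\pi\nu^\circ=\mu-\eps\sin2\psi-\eps\,\Gamma(\psi+\mu)\cos2\psi+O(\eps^2),
\end{equation}
where
\begin{equation}
 \begin{aligned}
 \Gamma(\psi)&=\tfrac12\,\partial_\psi\ln(\beta\sin^2\psi+\beta^{-1}\cos^2\psi)\\
 &=2\sum_{j\ge1}\Big(\frac{\beta-1}{\beta+1}\Big)^{j}\sin2j\psi .
 \end{aligned}
\end{equation}
This error is of first order, and averaging does not remove it:
\begin{equation}
 2\pi\avg{\nu^\circ}_c=\mu-\eps\,\frac{\beta-1}{\beta+1}\sin2\mu+O(\eps^2).
\end{equation}

Other projections fail in the same way. In 1DOF, suppose that the image is returned to the initial contour along curves of slope $\dd\vartheta/\dd c=w(\vartheta)$, and that the Danilov ratios are averaged with a weight $\varrho(\vartheta)$ of unit mean. By Eq.~(\ref{eq:map}), the outcome is
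\begin{equation}
 \hat\nu+\avg{\varrho f}_c-\avg{\varrho\,w(\vartheta+\hat\nu)\,D}_c+O(\eps^2).
 \label{eq:bias}
\end{equation}
If an integrable map is followed by the time-$\eps$ flow of a function $F$, then to leading order $f$ and $D$ are proportional to the oscillating parts of $\partial_cF$ and $\partial_\vartheta F$ at the image. On the contour these are independent, arbitrary functions of zero mean. The first-order bias therefore vanishes for all perturbations only if both $\varrho$ and $w$ are constant. Rays from the origin do not have this property in general. For $\K=(q^2+P^2)/2$ with $P=p+q^2$ and $2\pi\vartheta=\arg(q-iP)$, they have $w=-q^3/[4\pi\K(2\K+Pq^2)]$.

The resonant exponents are attained by the standard map,
\begin{equation}
 p'=p+\eps\sin q,\quad q'=q+p',\quad\K=p+\eps\cos q,
\end{equation}
on an annulus around $p=0$, which symplectic polar coordinates place in the plane. Here $2\pi\vartheta=q$ and $2\pi\hat\nu(c)=c$, so that
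\begin{equation}
 2\pi\Delta_N=\frac{p_N-p_0}{N}-\frac{\eps}{N}\sum_{t=0}^{N-1}\cos q_t .
\end{equation}
At the fixed point $(\pi,0)$ this equals $\eps$. For the mean, let $\mathcal{E}_t=p_tp_{t+1}/2+\eps\cos q_t$. Its one-turn change is $\eps$ times the trapezoidal-rule error for $\int_{q_t}^{q_{t+1}}\sin q\,\dd q$, and is at most $\eps|p_{t+1}|^3/12$ in modulus. For small $\eps$, the inequality $\mathcal{E}_t\le-0.6\,\eps$ implies $|p_{t+1}|\le\sqrt\eps$ and $\cos q_t\le-1/2$. By induction, it holds for $N=\lfloor\eps^{-3/2}\rfloor$ turns whenever $\mathcal{E}_0\le-0.8\,\eps$. These initial conditions have area of order $\sqrt\eps$, and on them $2\pi\Delta_N\ge\eps/2-O(\eps^2)$. The exponent $3/2$ in Eq.~(\ref{eq:mean}) is therefore sharp.

The closest earlier work is Ref.~\cite{Xu}, from which the flows and the loop search are taken, together with the path-integral formula of Mitchell et al.~\cite{Mitchell}. Both assume exact commuting invariants. Averaging over launch points was proposed in 1DOF by Li et al.~\cite{AIA}, who also announce a multidimensional sequel. They identify the image by its polar angle, so their contour average has the form (\ref{eq:bias}) and is in general accurate only to $O(\eps)$. Zolkin et al.~\cite{Zolkin} insert order-by-order invariants into the Danilov equation and find that the detuning term of degree $j$ in the action becomes exact for invariants of degree $2j+2$. Equation~(\ref{eq:detuning}) lowers this to $j+2$, in any dimension.

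Several ingredients have classical counterparts. Quadratic accuracy from approximate tori underlies Percival's variational principle \cite{Percival} and the Newton step of KAM theory, where an analog of Eq.~(\ref{eq:flux}) is standard \cite{Llave}. Approximate action-angle variables and averaging have been used to bound action drift in accelerators \cite{Warnock,Dumas}. Smoothing the divisors and estimating in the mean is the method of Kasuga and Neishtadt, and the Fourier step behind Eq.~(\ref{eq:gap}) is a quantitative form of Poincar\'e's argument on first integrals \cite{AKN}. Those approaches start from angle variables or a parameterized torus, whereas the construction here starts from the approximate invariants.

The results have limits. The constants have not been evaluated, and no numerical test is reported. The estimates degenerate near separatrices and other singular level sets. For an island chain, whose members the map permutes \cite{Islands}, they apply to the power of $\M$ that returns one island to itself. Equations~(\ref{eq:torus}) and (\ref{eq:point}) assume that the torus exists, while Eq.~(\ref{eq:orbit}) requires the values of $\K$ along the orbit.

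In summary, invariant flows determine the frequencies of a non-integrable map even when they neither commute nor close. Reading the phase of each image on its own level set and averaging over the torus reduces the error from first to second order in the defect, with sharp bounds on what is lost at resonances.

\end{document}
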